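\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\parskip\medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Main Result}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\RS}{\mathrm{R}}
\newcommand{\Cf}{\mathcal{C}_f}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cconv}{\operatorname{\overline{conv}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Bary}{\operatorname{Bar}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\uR}{{}^*\R}

\begin{document}

\title{\bf Convex hulls in affine buildings and base change}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the closed convex hull of a compact subset of a complete affine building is compact. This answers a question of Gromov for these spaces. In fact a bounded number of rounds of joining points by segments approximates the hull of any bounded set to a given relative error. The proof rests on a random walk inside the hull, with one estimate obtained by base change for $\Lambda$--buildings. We also answer the question for $\CAT(0)$ Euclidean complexes with finitely many shapes. Applications concern ultralimits of convex hulls and a fixed point theorem.
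\end{abstract}

\section{Introduction}

The convex hull of a subset of an $\R$--tree is the union of the segments between its points. In a general $\CAT(0)$ space this operation has to be repeated. Put $S_0=S$, and let $S_{m+1}$ be the union of all segments with endpoints in $S_m$. Then $\conv(S)=\bigcup_m S_m$. If $S$ is compact, so is every $S_m$, but the sequence need not become stationary.

Gromov asked whether the closed convex hull of a compact subset of a complete $\CAT(0)$ space is compact \cite[6.B$_1$(f)]{Gromov}; see also \cite{Bacak}. The answer is yes in proper spaces, in Hilbert spaces and in $\R$--trees, and it suffices to consider finite sets \cite{KR}. Basso, Krifon and Soultanis \cite{BKS} found a counterexample in the wider class of spaces with a conical bicombing. Bowditch \cite{Bowditch} showed that $\conv(S)$ stays at bounded distance from $S_1$ in manifolds of pinched negative curvature. By examples of Ancona \cite{Ancona}, the pinching cannot be dropped.

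Affine buildings are the higher dimensional relatives of $\R$--trees. They include the Bruhat--Tits buildings over valued fields and the asymptotic cones of symmetric spaces, and most of them are not proper. We know of no earlier answer to Gromov's question for them, even for the building of $\mathsf{SL}(3,\Q(\!(t)\!))$.

In this paper we answer the question for all affine buildings and for polyhedral complexes with finitely many shapes. We do not settle it for arbitrary $\CAT(0)$ spaces.

One of our tools is the base change functor of Schwer and Struyve \cite{SS}. It separates two scales of a building: the coarse one is seen in a quotient, and the fine one in the fibers. Applied to an ultraproduct, it yields a linear estimate for intersections of Weyl chambers. We deduce that, for a suitable polyhedral metric, small displacements of two distant points contribute independently to their distance. Because of this, the errors made in shortening a long construction by segments do not accumulate.

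\subsection{Our main results}

By an \emph{affine building} we mean an $\R$--building, discrete or not, with its $\CAT(0)$ metric. A \emph{complex with finitely many shapes} is a Euclidean polyhedral complex with finitely many isometry types of cells. It need not be locally finite.

\begin{theorem}\label{thm:compact}
Let $X$ be a complete affine building, or a $\CAT(0)$ complex with finitely many shapes. Then the closed convex hull of every compact subset of $X$ is compact.
\end{theorem}

The second case includes the Davis realizations of all buildings of finite rank \cite{Davis}. Both cases follow from approximation results which hold for all bounded sets. For affine buildings the estimate is independent of the scale.

\begin{Theorem}\label{main1}
For every root system $\RS$ there is a constant $C$ with the following property. Let $S$ be a bounded subset of an affine building of type $\RS$, and let $m\geq1$. Then every point of $\conv(S)$ is at distance at most $Cm^{-1/23}\diam(S)$ from $S_m$.
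\end{Theorem}

We have made no effort to optimize the exponent. In a complex the scales are dictated by the skeleta, and the estimate takes the following form.

\begin{Theorem}\label{main2}
Let $X$ be a $\CAT(0)$ complex with finitely many shapes, and let $\varepsilon,D>0$. There is an $m$, depending only on $\varepsilon$, $D$ and the shapes, such that $\conv(S)$ lies in the $\varepsilon$--neighborhood of $S_m$ for every $S\subset X$ of diameter at most $D$.
\end{Theorem}

Such uniform statements do not follow from bounds on curvature and dimension alone. The next result is an elementary form of the phenomenon found by Ancona.

\begin{Theorem}\label{main3}
For every $m$ there is a finite subset $S$ of a proper two-dimensional $\CAT(-1)$ space such that some point of $\conv(S)$ has distance at least $\frac13\diam(S)>0$ from $S_m$.
\end{Theorem}

The three Main Results are proved in Sections~\ref{sec:first} to~\ref{sec:third}, after the preparations of Section~\ref{sec:prelim}.

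\subsection{Applications}

Theorem~\ref{thm:compact} and the following consequences are proved in Section~\ref{sec:apps}.

\subsubsection*{Covering numbers and ultralimits}
The hull of $k$ points in an affine building has covering numbers bounded in terms of $k$ and the root system. Closed convex hulls of bounded sets commute with ultralimits of affine buildings, and in particular with asymptotic cones.

\subsubsection*{A fixed point theorem}
In the spaces of Theorem~\ref{thm:compact}, passing to the convex hull preserves the Hausdorff measure of non-compactness. Hence the fixed point theorem of Darbo and Sadovskii for condensing maps holds in them.

\subsection{An example}

Let $X$ be the building of $\mathsf{SL}(3,\Q(\!(t)\!))$ and let $o$ be a vertex. Its link is the incidence graph of the projective plane over $\Q$, with edges of length $\pi/3$. Let $S$ consist of $o$ and four neighbors which form a projective frame.

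Call a point or line of the plane \emph{visible} if $\conv(S)$ contains an initial piece of the corresponding edge at $o$. The edges of two distinct points make an angle $2\pi/3$. A short segment between them crosses the edge of the line joining the two points. So the join of visible points is visible, and dually so is the intersection of visible lines. Since a frame generates the rational plane, everything is visible.

Thus the hull of five points meets the interiors of infinitely many edges. Each $S_m$ lies in a finite subcomplex, because two chambers lie in an apartment. Hence the error in the first Main Result cannot be removed.

\section{Preliminaries}\label{sec:prelim}

This section collects what we need about buildings, base change and barycenters. It ends with the random walk used in both approximation results.

\subsection{Affine buildings and the vector distance}

Let $\RS$ be a root system, not necessarily crystallographic, spanning a Euclidean space $V$ of dimension $n$. Let $W$ be its Weyl group and $\alpha_1,\dots,\alpha_n$ a basis of $\RS$. The dual basis $\omega_1,\dots,\omega_n$ of $V$ spans the closed fundamental Weyl chamber $\Cf$.

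We use $\Lambda$--buildings as defined in \cite{SS}, with the full affine Weyl group. Flat factors are allowed, since a line is a building of type $A_1$. For $\Lambda=\R$ the Euclidean metric on apartments induces a $\CAT(0)$ metric $d$. It is bi-Lipschitz equivalent to the metric of \cite{SS}, with constants depending only on $\RS$. The following facts are standard \cite{KL,Parreau}.

\begin{itemize}
\item[(B1)] The intersection of two Weyl chambers is an intersection of half-apartments in any apartment containing one of them.
\item[(B2)] A point and a germ of a Weyl chamber lie in a common apartment.
\item[(B3)] The space of directions at $x$ is a spherical building $\Delta_xX$. Each direction has a \emph{type}, which is a unit vector in $\Cf$. The angle between two directions is at least the angle between their types. Asymptotic rays have the same type.
\end{itemize}

The \emph{vector distance} $\sigma(x,y)\in\Cf$ is the dominant vector in the $W$--orbit of $y-x$, computed in any apartment containing $x$ and $y$. It has length $d(x,y)$. If $w_0$ is the longest element of $W$, then $\sigma(y,x)=-w_0\sigma(x,y)$. The next lemma is well known (compare \cite{KLM}).

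\begin{lemma}\label{lem:vector}
The map $\sigma$ is $1$--Lipschitz in each variable. For $\lambda\in\Cf$ the function $\langle\lambda,\sigma(x,y)\rangle$ is convex in each variable.
\end{lemma}

\begin{proof}
By (B3) and the $\CAT(0)$ law of cosines, $|\sigma(x,y)-\sigma(x,y')|\leq d(y,y')$.

Let $\lambda\in\Cf$ be a unit vector, and let $b$ be the Busemann function of a point $\xi$ at infinity of type $\lambda$. Convexity of $b$ and (B3) give
\[b(x)-b(y)\leq d(x,y)\cos\angle_x(\xi,y)\leq\langle\lambda,\sigma(x,y)\rangle .
\]
Equality holds for a suitable $\xi$ in the boundary of an apartment containing $x$ and $y$. So $\langle\lambda,\sigma(\cdot,y)\rangle$ is a supremum of convex functions. The remaining assertions follow by applying $-w_0$, which is an isometry preserving $\Cf$.
\end{proof}

\subsection{Base change}

Let $e:\Lambda\to\Lambda'$ be an epimorphism of ordered real vector spaces, and let $X$ be a $\Lambda$--building. We use three results of Schwer and Struyve, numbered as in the arXiv version of \cite{SS}.

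\begin{itemize}
\item[(C1)] Identifying points whose distance lies in $\ker(e)$ gives a map $\phi$ from $X$ onto a $\Lambda'$--building. Each fiber of $\phi$ is a $\ker(e)$--building (Main Results 1 and 2).
\item[(C2)] If two Weyl chambers $Q,Q'$ of $X$ intersect, then $\phi(Q)\cap\phi(Q')=\phi(Q\cap Q')$ (Lemma 3.5).
\item[(C3)] An ultraproduct of $\R$--buildings of type $\RS$ is a $\uR$--building of type $\RS$, where $\uR$ is the ultrapower of $\R$. Its charts are the ultraproducts of charts (Proposition 6.2).
\end{itemize}

We write $\uR_{fin}$ for the convex subgroup of finite elements of $\uR$.

\subsection{Means and barycenters}

In the rest of this section $X$ is any complete $\CAT(0)$ space. All probability measures have finite support.

The \emph{barycenter} of a random point $y'$ is the unique point $y$ minimizing $\E\,d(\cdot,y')^2$. It satisfies $f(y)\leq\E f(y')$ for every continuous convex function $f$, and
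\begin{equation}\label{eq:var}
\E\,d(w,y')^2\geq d(w,y)^2+\E\,d(y,y')^2\qquad\text{for all }w\in X.
\end{equation}
We also need the quadrilateral inequality
\begin{equation}\label{eq:quad}
d(z',y)^2+d(z,y')^2\leq d(z,y)^2+d(z',y')^2+d(z,z')^2+d(y,y')^2 .
\end{equation}
For these facts see \cite{Sturm}.

Put $\Bary^0(S)=S$, and let $\Bary^{k+1}(S)$ be the set of barycenters of measures on $\Bary^k(S)$. These sets lie in the closed convex hull $\cconv(S)$, which has the same diameter as $S$. The next lemma comes from Sturm's law of large numbers \cite{Sturm}.

\begin{lemma}\label{lem:bary}
If $\diam(S)\leq D$ and $L\geq1$, then every point of $\Bary^k(S)$ is within $kD/\sqrt L$ of a point of $S_{kL}$.
\end{lemma}

\begin{proof}
Let $b$ be the barycenter of a measure on $\Bary^k(S)$, and let $x_1,\dots,x_L$ be independent samples of this measure. Put $s_1=x_1$, and let $s_l$ be the point at fraction $1/l$ of the segment from $s_{l-1}$ to $x_l$. The $\CAT(0)$ inequality and \eqref{eq:var} give
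\[
\E\,d(s_l,b)^2\leq(1-1/l)^2\,\E\,d(s_{l-1},b)^2+D^2/l^2 .
\]
Hence $\E\,d(s_L,b)^2\leq D^2/L$, and some choice of samples has $d(s_L,b)\leq D/\sqrt L$.

By induction on $k$, we can move each $x_l$ into $S_{kL}$ by at most $kD/\sqrt L$. As the metric is convex, this moves $s_L$ by at most the same amount. The new point lies in $S_{(k+1)L}$.
\end{proof}

Following \'Emery and Mokobodzki \cite{EM}, we use a weaker notion as well. Call $z$ a \emph{mean} of $\mu$ if every convex set $Y$ containing the support of $\mu$ contains $z$, and $f(z)\leq\int f\,d\mu$ for every convex $f:Y\to\R$. Means are in general not unique.

\begin{lemma}\label{lem:exit}
Let $U\subset X$ be open and let $z\in U\cap\conv(S)$. Then $z$ is a mean of a measure supported on $(U\cap S)\cup(\partial U\cap\conv(S))$.
\end{lemma}

\begin{proof}
We use induction on the least $m$ with $z\in S_m$. For $m=0$ take the Dirac measure.

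Otherwise $z\in[x,y]$ with $x,y\in S_{m-1}$. If $[z,x]\subset U$, put $x'=x$ and choose a measure for $x'$ by induction. If not, let $x'$ be the first point of $[z,x]$ on $\partial U$, with its Dirac measure. Define $y'$ likewise. Then $z$ lies at some fraction $t$ of $[x',y']$. It is a mean of the combination of the two measures with weights $1-t$ and $t$.
\end{proof}

\subsection{A walk and its shadow}\label{sec:walk}

Fix a set $S$ of diameter at most $D$ and a point $o\in S$. Suppose that an open neighborhood $U_z$ is given for each $z\in\conv(S)\setminus S$. Choose a measure $\mu_z$ for $z$ and $U_z$ as in Lemma~\ref{lem:exit}. For $z\in S$ let $\mu_z$ be the Dirac measure at $z$.

Given $z_0\in\conv(S)$ and $m\geq1$, the \emph{walk} is the Markov chain $z_0,\dots,z_m$ with transition measures $\mu_z$. Once it has reached $S$ it stays there.

Its \emph{shadow} $y_0,\dots,y_m$ is defined backwards. Put $y_m=z_m$ if $z_m\in S$, and $y_m=o$ otherwise. Let $y_k$ be the barycenter of the conditional law of $y_{k+1}$ given $z_0,\dots,z_k$. This is a martingale in the sense of Sturm \cite{Sturm2}. We have $y_0\in\Bary^m(S)$, and summing \eqref{eq:var} with $w=o$ gives
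\begin{equation}\label{eq:energy}
\sum_{k<m}\E\,d(y_k,y_{k+1})^2\leq D^2 .
\end{equation}

Our task is to choose the sets $U_z$ so that the walk reaches $S$ quickly and $y_0$ is close to $z_0$. When discussing a single step we condition on $z_0,\dots,z_k$ and write $z,z',y,y'$ for $z_k,z_{k+1},y_k,y_{k+1}$. Thus $z$ is a mean of $z'$, and $y$ is the barycenter of $y'$.

\section{Proof of the first Main Result}\label{sec:first}

The difficulty is that a mean can be as far from the barycenter as the length of a step. Adding up these errors over all steps would give nothing.

We proceed as follows. Base change gives an estimate for intersecting Weyl chambers (Proposition~\ref{prop:linear}). From it we derive a splitting property of the vector distance (Lemma~\ref{lem:split}), which keeps the shadow close to the walk (Lemma~\ref{lem:step}). The same estimate provides small sets $U_z$ for which the walk is short (Lemmas~\ref{lem:light} and~\ref{lem:time}).

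Throughout, $X$ is an affine building of type $\RS$, and all constants depend only on $\RS$.

\subsection{Two uses of base change}

We may assume that $X$ is complete. Indeed, take an ultrapower of $X$ over $\mathbb N$, and apply (C1) to $\uR\to\uR/\uR_{fin}$. The fiber containing $X$ is a $\uR_{fin}$--building. Base change along the standard part map turns it into an $\R$--building of type $\RS$. As a metric space this is an ultralimit of copies of $X$. So it is complete and contains $X$ isometrically, and the sets $S_m$ do not change.

\begin{prop}\label{prop:linear}
There is a constant $C_1$ with the following property. If $Q,Q'$ are intersecting Weyl chambers of $X$, and $x\in Q$, $x'\in Q'$, then there is a point $p\in Q\cap Q'$ with $d(x,p)\leq C_1d(x,x')$.
\end{prop}

\begin{proof}
Otherwise there are counterexamples $(X_k,Q_k,Q_k',x_k,x_k')$ for the constants $k=1,2,\dots$. Here $x_k\neq x_k'$, so after rescaling $d(x_k,x_k')=1$. Every point of $Q_k\cap Q_k'$ then has distance more than $k$ from $x_k$.

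Take the ultraproduct along a non-principal ultrafilter. By (C3) we obtain a $\uR$--building with intersecting Weyl chambers $Q,Q'$ and points $x\in Q$, $x'\in Q'$. Let $\phi$ be the base change along $\uR\to\uR/\uR_{fin}$. Then $\phi(x)=\phi(x')$. By (C2) some point of $Q\cap Q'$ lies at finite distance from $x$. This contradicts the choice of the sequence.
\end{proof}

Put $C_2=(C_1+1)\max_i|\alpha_i|$.

\subsection{Splitting the distance}

Define $\psi_i(x,y)=\langle\omega_i,\sigma(x,y)\rangle$. In an apartment containing $x$ and $y$ we have
\begin{equation}\label{eq:max}
\psi_i(x,y)=\max_{w\in W}\langle w\omega_i,y-x\rangle .
\end{equation}
If $\langle\alpha_i,\sigma(x,y)\rangle>0$, the maximum is attained by only one vector of $W\omega_i$. To see this, assume that $y-x\in\Cf$ and $w\omega_i\neq\omega_i$. Then $\omega_i-w\omega_i$ is a non-negative combination of simple roots, and the coefficient of $\alpha_i$ is $\langle\omega_i-w\omega_i,\omega_i\rangle>0$.

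\begin{lemma}\label{lem:split}
If $\langle\alpha_i,\sigma(z,y)\rangle>C_2\bigl(d(z,z')+d(y,y')\bigr)$, then
\[
\psi_i(z',y')-\psi_i(z',y)-\psi_i(z,y')+\psi_i(z,y)=0 .
\]
\end{lemma}

\begin{proof}
It suffices to show that the convex functions $\psi_i(\cdot,y)$ and $\psi_i(\cdot,y')$ have the same derivative towards $z'$ at every point $x\neq z'$ of $[z,z']$.

Let $p$ be a point with $\langle\alpha_i,\sigma(x,p)\rangle>0$. The smallest simplex of $\Delta_xX$ containing the direction of $[x,p]$ has a vertex of type $\omega_i/|\omega_i|$, which we call $\xi(p)$. It is the vertex of this type in the germ of any Weyl chamber based at $x$ and containing $p$.

By (B2) some apartment contains $p$ and an initial piece of $[x,z']$. In this apartment the maximum in \eqref{eq:max} for $\psi_i(x,p)$ is attained only by the vector pointing towards $\xi(p)$. So the derivative of $\psi_i(\cdot,p)$ at $x$ towards $z'$ equals
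\[
-|\omega_i|\cos\angle_x(\xi(p),z').
\]

By Lemma~\ref{lem:vector} we have $\langle\alpha_i,\sigma(x,y)\rangle>C_2d(y,y')$, so $\xi(y)$ and $\xi(y')$ are defined. Choose Weyl chambers $Q\ni y$ and $Q'\ni y'$ based at $x$. Proposition~\ref{prop:linear} gives $p\in Q\cap Q'$ with $d(y,p)\leq C_1d(y,y')$. Then $\langle\alpha_i,\sigma(x,p)\rangle>0$, and therefore $\xi(y)=\xi(p)=\xi(y')$. The two derivatives agree.
\end{proof}

To exploit this, we need a distance which uses $\psi_i$ only where the lemma applies. Put $\rho=\omega_1+\dots+\omega_n$ and
\[
g(x,y)=\max_i\frac{\psi_i(x,y)}{\langle\omega_i,\rho\rangle}.
\]
This is a polyhedral Finsler distance, of the kind studied by Kapovich and Leeb in symmetric spaces \cite{KapL}. The ratio $g/d$ lies between two positive constants.

Suppose that the maximum $t=g(x,y)$ is attained at $i$. Then $t\rho-\sigma(x,y)=\sum_ja_j\alpha_j$ with all $a_j\geq0$ and $a_i=0$. Since $\langle\alpha_i,\rho\rangle=1$ and $\langle\alpha_i,\alpha_j\rangle\leq0$ for $j\neq i$, we obtain
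\begin{equation}\label{eq:regular}
\langle\alpha_i,\sigma(x,y)\rangle\geq g(x,y).
\end{equation}
For $r>0$ put $g_r=\max(g,r)$.

\begin{lemma}\label{lem:step}
There is a constant $C_3$ with the following property. Let $(z',y')$ be a random pair of points, let $z$ be a mean of $z'$, and let $y$ be the barycenter of $y'$. Suppose that $d(z,z')\leq h$ always, and that $r\geq2C_2h$. Then
\[
g_r(z,y)\leq\E\,g_r(z',y')+C_3\,\frac{h}{r^2}\,\E\,d(y,y')^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $g(z,y)\geq r$. Choose $i$ realizing the maximum in $g(z,y)$, and put $f=\psi_i/\langle\omega_i,\rho\rangle$. Consider
\[
\delta=f(z',y')-f(z',y)-f(z,y')+f(z,y).
\]
By Lemma~\ref{lem:vector}, $|\delta|$ is at most a constant times $h$. By \eqref{eq:regular} and Lemma~\ref{lem:split}, $\delta$ vanishes unless $d(y,y')\geq r/(2C_2)$. Chebyshev's inequality therefore gives $\E|\delta|\leq C_3hr^{-2}\,\E\,d(y,y')^2$.

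As $f$ is convex in each variable, both $\E f(z',y)$ and $\E f(z,y')$ are at least $f(z,y)$. Hence
\[
\E\,g_r(z',y')\geq\E f(z',y')\geq f(z,y)-\E|\delta|=g_r(z,y)-\E|\delta| .\qedhere
\]
\end{proof}

\subsection{The steps of the walk}

Rescale so that $\diam(S)=1$. Fix $o\in S$ and $\eta>0$, and put $\theta=\sigma(o,\cdot)$. Let $U_z$ be the connected component containing $z$ of the open set
\[
\Omega_z=\{x\in X:|\theta(x)-\theta(z)|<\eta\}.
\]
Since $X$ is locally connected, $U_z$ is open, and $|\theta(x)-\theta(z)|=\eta$ on its boundary. The following lemma is close to the argument by which Lang and Schlichenmaier \cite{LS} bound the Nagata dimension of a building.

\begin{lemma}\label{lem:light}
There is a constant $C_4$ such that $\diam(U_z)\leq C_4\eta$.
\end{lemma}

\begin{proof}
Define $\lambda\in\Cf$ by $\langle\alpha_i,\lambda\rangle=\max(\langle\alpha_i,\theta(z)\rangle-C_2\eta,\,0)$ for all $i$. The map $\theta$ identifies each Weyl chamber $Q$ based at $o$ isometrically with $\Cf$. Let $Q(\lambda)$ be the point of $Q$ corresponding to $\lambda$.

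Let $x,x'\in\Omega_z$ with $d(x,x')\leq\eta$, and let $Q\ni x$ and $Q'\ni x'$ be Weyl chambers based at $o$. By Proposition~\ref{prop:linear} there is $p\in Q\cap Q'$ with $|\theta(p)-\theta(z)|\leq(C_1+1)\eta$. Then both $\lambda$ and $\theta(p)-\lambda$ lie in $\Cf$. So for every root $\alpha$, the number $\langle\alpha,\lambda\rangle$ lies between $0$ and $\langle\alpha,\theta(p)\rangle$. By (B1) the set $Q\cap Q'$, which contains $o$ and $p$, contains $Q(\lambda)$. Hence $Q(\lambda)=Q'(\lambda)$.

Thus $x\mapsto Q(\lambda)$ is a well-defined, locally constant map on $\Omega_z$, and it is constant on $U_z$. Finally $d(x,Q(\lambda))=|\theta(x)-\lambda|$ is at most a constant times $\eta$.
\end{proof}

\begin{lemma}\label{lem:time}
The walk defined by the sets $U_z$ satisfies $\Prob(z_m\notin S)\leq1/(m\eta^2)$.
\end{lemma}

\begin{proof}
Consider one step. The function $\langle\theta(z),\theta(\cdot)\rangle$ is convex by Lemma~\ref{lem:vector}, so $\E\langle\theta(z),\theta(z')-\theta(z)\rangle\geq0$. Moreover $z'\notin S$ implies $z'\in\partial U_z$. Therefore
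\[
\E|\theta(z')|^2-|\theta(z)|^2\geq\E|\theta(z')-\theta(z)|^2\geq\eta^2\,\Prob(z'\notin S).
\]
Since $|\theta|\leq1$ on $\conv(S)$, summing gives $\sum_{k=1}^m\Prob(z_k\notin S)\leq\eta^{-2}$. The terms of this sum are non-increasing.
\end{proof}

\subsection{End of the proof}

Let $\varepsilon>0$ be so small that $2C_2C_4\varepsilon^2\leq1$. Put
\[
\eta=\varepsilon^3,\qquad h=C_4\eta,\qquad r=\varepsilon,\qquad m=\lceil\varepsilon^{-7}\rceil .
\]
Let $z_0\in\conv(S)$. By Lemma~\ref{lem:light} all steps of the walk have length at most $h$. Apply Lemma~\ref{lem:step} to each step and use \eqref{eq:energy}. This gives
\[
g(z_0,y_0)\leq r+\E\,g(z_m,y_m)+C_3h/r^2 .
\]
We have $y_m=z_m$ whenever $z_m\in S$, and $d(z_m,y_m)\leq1$ always. By Lemma~\ref{lem:time} all three terms on the right are $O(\varepsilon)$. So $z_0$ is within $O(\varepsilon)$ of $\Bary^m(S)$.

Now apply Lemma~\ref{lem:bary} with $L=\lceil m^2/\varepsilon^2\rceil$. We find that $z_0$ is within $O(\varepsilon)$ of $S_{mL}$, where $mL=O(\varepsilon^{-23})$. This is the asserted estimate for all large indices. Enlarging $C$ takes care of the others, and the first Main Result follows. \hfill$\Box$

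\section{Proof of the second Main Result}\label{sec:second}

Near a simplex, a complex is the product of a flat factor and the cone over a link. We assign a scale to each skeleton, much smaller than the scale of the preceding one. Motion along the flat factor causes no error (Lemma~\ref{lem:product}). Motion in the cone is paid for by the growth of a bounded convex function (Lemma~\ref{lem:potential}).

\subsection{Local structure}

After a subdivision we may assume that $X$ is simplicial, of dimension $n$. It is complete \cite[I.7]{BH}. Write $X^{(j)}$ for the $j$--skeleton, with $X^{(-1)}=\emptyset$.

There is a constant $c\in(0,1]$, depending only on the shapes, with the following property. Let $0<a\leq1$, and let $p\in X^{(j)}$ have distance at least $a$ from $X^{(j-1)}$. Then the open ball of radius $ca$ about $p$ is isometric to the ball of that radius about $(0,0)$ in $\R^j\times T$. Here $T$ is a Euclidean cone with apex $0$, and $X^{(j)}$ corresponds to $\R^j\times\{0\}$. This follows from \cite[I.7.16]{BH}, because in each simplex containing $p$ the faces missing $p$ are at distance at least a constant times $a$ from $p$.

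We call such a ball a \emph{chart}. We write its points as $(u,v)$, and $|v|$ for the distance from $v$ to the apex. The coordinates of $u$ are affine functions, and $|v|$ is convex.

A geodesic of $T$ either passes through the apex or spans a flat sector with it. Hence $|u|^2+|v|^2-t^2$ is affine along every unit speed geodesic $t\mapsto(u,v)$. Since $X$ is $\CAT(0)$, it follows that
\begin{equation}\label{eq:local}
d(w,\cdot)^2-|u|^2-|v|^2\quad\text{is convex on the chart, for every }w\in X.
\end{equation}

The next lemma uses \eqref{eq:quad} in the manner familiar from harmonic maps \cite{KS}.

\begin{lemma}\label{lem:product}
Let $(z',y')$ be a random pair of points, with $z'=(u',v')$ ranging in a chart. Let $z=(u,v)$ be a mean of $z'$, and let $y$ be the barycenter of $y'$. Then
\[
d(z,y)^2\leq\E\,d(z',y')^2+\E\,d(v,v')^2 .
\]
\end{lemma}

\begin{proof}
Taking expectations in \eqref{eq:quad} and using \eqref{eq:var} with $w=z$ gives
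\[
\E\,d(z',y')^2\geq\E\,d(z',y)^2-\E\,d(z,z')^2 .
\]
We have $\E u'=u$, and $|v|^2$ is convex. So \eqref{eq:local} gives $\E\,d(z',y)^2\geq d(z,y)^2+\E|u'-u|^2$. Finally $d(z,z')^2=|u'-u|^2+d(v,v')^2$.
\end{proof}

\subsection{Scales and potentials}

Fix $S$ of diameter at most $D$, a point $o\in S$, and $0<\tau\leq1/32$. Put $r_{-1}=1$, and for $j=0,\dots,n$ define
\[
s_j=c\,r_{j-1}/4,\qquad h_j=\tau s_j,\qquad r_j=\tau h_j .
\]
Let $Z_j$ be the set of points of $X^{(j)}$ at distance at least $r_{j-1}/2$ from $X^{(j-1)}$. The ball of radius $2s_j$ about a point of $Z_j$ is a chart. On the concentric ball of radius $s_j$ we have $|v|=d(\cdot,X^{(j)})$.

The \emph{level} of a point $z$ is the least $j$ with $d(z,X^{(j)})<r_j$. Choose $\bar z\in X^{(j)}$ with $d(z,\bar z)<r_j$, and let $U_z$ be the open ball of radius $h_j$ about $\bar z$. We have $d(z,X^{(j-1)})\geq r_{j-1}$ and $r_j+h_j\leq r_{j-1}/2$. Hence every point of $X^{(j)}$ in the closure of $U_z$ belongs to $Z_j$.

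Define
\[
\Phi_j(x)=\max\Bigl(0,\ \frac{s_j^2}{4}+\frac{s_j}{2}\,d(x,X^{(j)})-d(x,Z_j)^2\Bigr),
\qquad \Psi_j=\Phi_j+d(o,\cdot)^2 ,
\]
with $\Phi_j=0$ if $Z_j$ is empty. On $\conv(S)$ the function $\Psi_j$ takes values between $0$ and $M=D^2+1$.

\begin{lemma}\label{lem:potential}
The function $\Psi_j$ is convex on $X$. Consider a step of the walk from a point $z\notin S$ of level $j$, in the chart about $\bar z$, and put $G=\E\Psi_j(z')-\Psi_j(z)$. Then
\[
\E|u'-u|^2\leq G\qquad\text{and}\qquad\E\,d(v,v')^2\leq4\tau(h_j^2+G).
\]
\end{lemma}

\begin{proof}
We drop the index $j$ from $s_j,h_j,r_j$. The function $\Phi_j$ is the supremum, over $p\in Z_j$, of
\[
\varphi_p=\max\bigl(0,\ s^2/4+(s/2)\,d(\cdot,X^{(j)})-d(\cdot,p)^2\bigr).
\]
As $d(\cdot,X^{(j)})\leq d(\cdot,p)$, the function $\varphi_p$ vanishes at distance at least $9s/10$ from $p$. On the ball of radius $s$ about $p$ it equals $\max(0,\,s^2/4+s|v|/2-|u|^2-|v|^2)$. So $\varphi_p+t^2$ is convex along every unit speed geodesic, and the same holds for $\Phi_j+t^2$. Since $d(o,\cdot)^2-t^2$ is convex as well, $\Psi_j$ is convex.

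On the closure of $U_z$ we have $d(\cdot,Z_j)=d(\cdot,X^{(j)})=|v|\leq h$. Hence on this set
\[
\Psi_j=\frac{s^2}{4}+\frac s2|v|+|u|^2+\bigl(d(o,\cdot)^2-|u|^2-|v|^2\bigr).
\]
By \eqref{eq:local} it follows that
\[
G\geq\frac s2\bigl(\E|v'|-|v|\bigr)+\E|u'-u|^2 ,
\]
and both terms on the right are non-negative. This proves the first inequality, and shows that $\E|v'|\leq r+2G/s$. Finally $d(v,v')\leq|v|+|v'|\leq2h$, so
\[
\E\,d(v,v')^2\leq2h\bigl(|v|+\E|v'|\bigr)\leq4hr+4hG/s=4\tau(h^2+G).\qedhere
\]
\end{proof}

\subsection{End of the proof}

Run the walk for $m$ steps from $z_0\in\conv(S)$. Let $\nu_j$ be the expected number of indices $k<m$ for which $z_k\notin S$ and $z_k$ has level $j$. Since $\Psi_j$ is convex, its expected increment is non-negative in every step. So the expected sum of the quantities $G$ over the steps of level $j$ is at most $M$.

In a step of level $j$, the condition $z'\notin S$ implies $d(z,z')\geq h_j-r_j\geq h_j/2$. By Lemma~\ref{lem:potential},
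\[
\frac{h_j^2}{4}\,\Prob(z'\notin S)\leq\E\,d(z,z')^2\leq2G+4\tau h_j^2 .
\]
The walk enters $S$ at most once. Summing over the steps of level $j$ therefore gives
\[
\frac{h_j^2}{4}(\nu_j-1)\leq2M+4\tau h_j^2\nu_j .
\]
As $\tau\leq1/32$, we get $\nu_j\leq24M/h_j^2$.

By Lemma~\ref{lem:potential} again, the expected sum of the errors $d(v,v')^2$ over the steps of level $j$ is at most $4\tau(h_j^2\nu_j+M)\leq100\tau M$. Steps starting in $S$ cause no error. Also $m\,\Prob(z_m\notin S)\leq\sum_j\nu_j$. Applying Lemma~\ref{lem:product} to all steps, we obtain
\[
d(z_0,y_0)^2\leq100(n+1)\tau M+\frac{24MD^2}{m}\sum_{j=0}^nh_j^{-2}.
\]
Choose first $\tau$ and then $m$ so that the right hand side is less than $\varepsilon^2/4$. Then choose $L$ with $mD/\sqrt L<\varepsilon/2$. By Lemma~\ref{lem:bary}, $z_0$ is within $\varepsilon$ of $S_{mL}$. The choices depend only on $\varepsilon$, $D$ and the shapes, which proves the second Main Result. \hfill$\Box$

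\section{Proof of the third Main Result}\label{sec:third}

The idea is to move a point around a large circle by many short projections, each of which is realized as a midpoint.

Put $R=3(m+1)$, and take polar coordinates about a point $o$ of the hyperbolic plane $\mathbb H^2$. For $1\leq j\leq k$ let $K_j$ be the closed convex sector between the angles $j\pi/(2k)$ and $\pi/2$. Let $x_0$ have radius $R$ and angle $0$, and let $x_j$ be the nearest point of $K_j$ to $x_{j-1}$. Then $x_k$ has angle $\pi/2$, and
\[
\tanh d(o,x_k)=\cos^k\!\bigl(\pi/(2k)\bigr)\tanh R .
\]
Choose $k$ so large that $d(o,x_k)\geq R-1$.

Put $X_0=\mathbb H^2$, and let $X_j$ be the double of $X_{j-1}$ along $K_j$. This makes sense because the sectors decrease, so that $K_j$ is common to all copies of $\mathbb H^2$ in $X_{j-1}$. By the gluing theorem \cite[II.11.1]{BH}, $X_k$ is a proper two-dimensional $\CAT(-1)$ space. It is a union of $2^k$ convex copies of $\mathbb H^2$.

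Let $S$ consist of all copies of $x_0$, so that $0<\diam(S)\leq2R$. Each copy of $x_j$ is the midpoint of a copy of $x_{j-1}$ and its mirror image under the $j$--th doubling. By induction $x_k\in\conv(S)$.

Let $Y$ be the union of the segments from $o$ to the points of $S$. In a $\CAT(-1)$ space each side of a triangle is within distance $1$ of the other two. So every segment with endpoints in $Y$ is within distance $1$ of $Y$. By induction and convexity of the metric, $S_m$ is within distance $m$ of $Y$.

The folding map $X_k\to\mathbb H^2$ is $1$--Lipschitz and sends $Y$ onto $[o,x_0]$. Hence $d(x_k,Y)\geq d(o,x_k)\geq R-1$. We conclude that
\[
d(x_k,S_m)\geq R-1-m=2R/3\geq\diam(S)/3 . \eqno\Box
\]

\section{Applications}\label{sec:apps}

We now deduce the statements announced in the introduction.

\subsection{Compactness, covering numbers and ultralimits}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
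Let $S$ be compact. The set $S_{m+1}$ is a continuous image of $S_m\times S_m\times[0,1]$, so all $S_m$ are compact. By the first two Main Results, $\conv(S)$ is totally bounded. As $X$ is complete, its closure is compact.
\end{proof}

\begin{cor}
Given $\RS$, $k$ and $\varepsilon>0$, there is an $N$ with the following property. If $S$ is a set of $k$ points in an affine building of type $\RS$, then $\conv(S)$ is covered by $N$ closed balls of radius $\varepsilon\diam(S)$.
\end{cor}

\begin{proof}
The set $S_m$ is the union of $k^{2^m}$ images of the cube $[0,1]^{2^m-1}$, under maps which are $\diam(S)$--Lipschitz in each variable. Now apply the first Main Result.
\end{proof}

\begin{cor}
Let $(X_k,o_k)$ be pointed affine buildings of the same type, and let $S^k\subset X_k$ be non-empty sets at uniformly bounded Hausdorff distance from $\{o_k\}$. Then in every ultralimit of these spaces
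\[
\lim\conv(S^k)=\cconv\bigl(\lim S^k\bigr).
\]
\end{cor}

\begin{proof}
The left hand side is closed and convex, so it contains the right hand side. Limits of segments are segments, and hence $\lim(S^k)_m\subset(\lim S^k)_m$ for each $m$. By the first Main Result, $\lim\conv(S^k)$ is within $O(m^{-1/23})$ of this set. Let $m$ tend to infinity.
\end{proof}

\subsection{A fixed point theorem}

Let $X$ be as in Theorem~\ref{thm:compact}. For a bounded set $S\subset X$, let $\chi(S)$ be the infimum of all $r$ such that $S$ is covered by finitely many balls of radius $r$.

If $S$ lies in the $r$--neighborhood of a finite set $F$, then $\conv(S)$ lies in the $r$--neighborhood of the compact convex set $\cconv(F)$. Therefore
\begin{equation}\label{eq:chi}
\chi(\cconv(S))=\chi(S).
\end{equation}
With this identity, the classical argument of Darbo and Sadovskii applies.

\begin{theorem}
Let $K\subset X$ be non-empty, closed, bounded and convex. Let $f:K\to K$ be continuous, and suppose that $\chi(f(S))<\chi(S)$ for all $S\subset K$ with $\chi(S)>0$. Then $f$ has a fixed point.
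\end{theorem}

\begin{proof}
Fix $p\in K$, and let $K'$ be the smallest closed convex subset of $K$ which contains $p$ and is mapped into itself by $f$. By minimality $K'=\cconv(f(K')\cup\{p\})$. So \eqref{eq:chi} gives $\chi(K')=\chi(f(K'))$, and hence $K'$ is compact. Every continuous self-map of a non-empty compact convex subset of a $\CAT(0)$ space has a fixed point \cite{ALL}.
\end{proof}

We close with a remark on Gromov's question in general. By the third Main Result, the number of rounds needed in an arbitrary $\CAT(0)$ space cannot be bounded in terms of the relative error and the dimension. The sets in that construction have more and more points, so they are not counterexamples. Our methods leave open whether there is a bound which also depends on the number of points.

\end{document}
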